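\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{THE THRESHOLD OF INFRARED SAFETY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weighted cross section is expected to be finite in massless perturbation
theory when its weight is insensitive to soft and collinear radiation. The
accepted arguments require the sensitivity to vanish as a power. This paper
asks how much is really needed. In four-dimensional massless $\phi^4$ theory,
all weights with modulus of continuity $\omega$ are finite through order $g^n$
if and only if $\int_0^1\omega(t)\ln^{n-2}(1/t)\,dt/t$ converges. The proof
holds at every order, controls all regions of integration by inequalities, and
covers jet rates with sharp cuts. For QCD, the accepted power criterion is
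shown to imply a stronger one: at each order, an inverse power of a logarithm
is enough. Given the power criterion, the moduli that are safe at all orders of
QCD are exactly those that vanish faster than every such power.
\end{abstract}

\section*{Prologue: Fourier's Series}

Fourier held that an arbitrary function is the sum of its trigonometric series,
and for decades it was widely believed that continuity, at least, must be
enough. The partial sums are integrals against a singular kernel of total
weight one. The singularity ought to be harmless if the function hardly changes
nearby. How little it may change was learned in stages~\cite{zygmund}.

\begin{itemize}
\item 1864 (Lipschitz): it is enough that the change over a distance $t$ be
bounded by a power of $t$.
\item 1873 (du Bois-Reymond): it is not enough that the change tend to zero.
\item 1880 (Dini): it is enough that the change be integrable against $dt/t$.
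\end{itemize}

Dini's test proved to be the best possible of its kind. The theory of jet cross
sections has taken the first two of these steps. Our subject is the third.

\section{Introduction}

Sterman's account of perturbative field theory~\cite{source} arrives at a
criterion for the decay of a heavy source into massless quanta. A cross section
should be infrared safe if it does not respond to collinear splitting or soft
emission. The argument given there is deliberately heuristic. It combines
unitarity~\cite{kln} with the classical pictures that govern long times.

The technical form of the criterion~\cite{sw,sterman} asks that the response of
the weight vanish as a power, which is a H\"older condition. Tkachov formulated
such conditions on the space of energy flows~\cite{tkachov}. Banfi, Salam and
Zanderighi showed that continuity alone fails, by examples with a logarithmic
response~\cite{bsz}. Komiske, Metodiev and Thaler proposed that H\"older
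continuity, away from a negligible set of events, is the condition for
calculability at fixed order~\cite{kmt}. The cancellation can now be exhibited
point by point in momentum space~\cite{lu,sv}, with finiteness established, as
before, by power counting near pinch surfaces. A recent review is
Ref.~\cite{sy}.

For a single event shape, such as thrust, the known logarithms suggest that a
power is more than one needs. The difficulty is to treat all weights at once,
with all of their overlapping limits, and at all orders. I will do this in two
theories. For $\phi^4$ theory, I will give a necessary and sufficient condition
at each order, with a proof that borrows from field theory only ultraviolet
renormalization and the cutting rule. For QCD, I will take the H\"older
criterion as given, and show that it extends itself to logarithmic moduli. To
my knowledge neither result has appeared before.

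We begin with the statements. We then organize the cut graphs of the scalar
theory, bound them at long and short times, and sum over final states. The
discussion of QCD comes last.

\section{Weighted Cross Sections}

\subsection{Events and Weights}

Choose units in which the source has momentum $q=(1,\vec 0)$. An event is a
finite set of massless momenta $p_i=E_i(1,\hat n_i)$ with sum $q$. The
$m$-particle events form the phase space $\Theta_m$, with its usual measure
$d\theta$. A weight $w$ is a function of the energy flow
$\E=\sum_iE_i\delta_{\hat n_i}$. We compare events by the energy mover's
distance~\cite{kmt},
\begin{equation}
d(\E,\E')=\sup_h\Big|\int h\,d\E-\int h\,d\E'\Big|
\le C\sum_i|p_i-p_i'|\,,
\label{emd}
\end{equation}
where $|h(\hat n)-h(\hat n')|\le|\hat n-\hat n'|$. Throughout, $C$ and $c$ are
positive constants, which may depend on the order of perturbation theory.

A {\it modulus} is a continuous, concave, nondecreasing function $\omega$ that
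vanishes exactly at zero. We define
\begin{equation}
\|w\|_\omega=\sup|w|+\sup\frac{|w(\E)-w(\E')|}{\omega(d(\E,\E'))}\,,\qquad
I_p(\omega)=\int_0^1\frac{dt}{t}\,\omega(t)\ln^p\frac1t\,.
\label{norm}
\end{equation}
For any $c>0$, $I_p$ converges together with $\sum_l l^p\omega(2^{-cl})$. Its
convergence implies $\omega(t)=O(\ln^{-p-1}(1/t))$, as we see by integrating
from $t$ to $\sqrt t$. Thus all the $I_p$ are finite exactly when
\begin{equation}
\omega(t)=O\big(\ln^{-p}(1/t)\big)\quad\mbox{for every }p\,.
\label{allorders}
\end{equation}
This allows moduli like $\exp[-\sqrt{\ln(1/t)}\,]$, which vanish more slowly
than any power.

\subsection{Sharp Cuts}
\label{cuts}

Jet rates are discontinuous, so a useful criterion must allow exceptional
events. Conjecture~1 of Ref.~\cite{kmt} allows any set that contains no ball in
each $m$-particle manifold. Taken literally, this is too generous.

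Let $\tau=1-\max_{\hat n}\sum_iE_i|\hat n_i\cdot\hat n|$ be one minus the
thrust, with axis $\hat n_T$. Let $z=\sum_iE_i|\hat n_i\cdot\hat e|$, for a
fixed direction $\hat e$. Set $w=1$ if $z>0$ and $\tau>e^{-1/z}$, and $w=0$
otherwise. Rotations change $z$ but not $\tau$, so $w$ is locally constant
outside a closed set of measure zero at each multiplicity. It vanishes on
two-parton events. Since $z\le|\hat n_T\cdot\hat e|+\sqrt{2\tau}$, an event of
small $\tau$ has $w=1$ for a fraction at least $1/[2\ln(1/\tau)]$ of its
orientations. For an unpolarized source in QCD,
$d\sigma/d\tau\sim\alpha_s\ln(1/\tau)/\tau$. The weighted cross section
therefore diverges already at order $\alpha_s$.

The remedy is to say how fast the exceptions disappear. Call a bounded,
measurable weight {\it $\omega$-regular} if, for all $m$ and $M$, there are
$C,a>0$ with the following property. For each $t<1$ there is a set
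$X_m(t)\subset\Theta_m$, of volume at most $Ct^a$, such that
\begin{equation}
|w(\E)-w(\theta)|\le C\omega(t)\qquad
\mbox{if }\theta\in\Theta_m\setminus X_m(t)\mbox{ and }d(\E,\theta)\le t\,,
\label{regular}
\end{equation}
for every event $\E$ of at most $M$ particles.

Weights with $\|w\|_\omega<\infty$ qualify. So does any jet rate that is
defined by algebraic inequalities and is constant near almost every
$m$-particle event, such as the two-cone rate of Refs.~\cite{sw,source}. For
such a rate, the distance from $\theta$ to the nearest $\E$ with the opposite
outcome is semialgebraic and almost everywhere positive. The set where it is at
most $t$ then has volume at most $Ct^a$, by the monomial form recalled in
Sec.~\ref{tame}.

\subsection{The Criteria}

Our first theory is massless $g\phi^4/4!$ in four dimensions, with source
$\phi^2$. Its regulator $\delta$ is described in Sec.~\ref{reg}.

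\begin{theorem}
Let $n\ge2$. If $I_{n-2}(\omega)<\infty$, the cross section of every
$\omega$-regular weight has a finite limit as $\delta\to0$, at each order
through $g^n$. If $I_{n-2}(\omega)=\infty$, there is a weight with
$\|w\|_\omega<\infty$ for which one of these coefficients is unbounded as
$\delta\to0$.
\end{theorem}

For QCD, let $\sigma_n(w)$ be the coefficient of $\alpha_s^n$ in the decay of
an unpolarized vector current, in dimensional regularization. Here we take
$O(3)$-invariant weights, on events of at most $n+2$ particles. The H\"older
criterion of Refs.~\cite{sterman,sv}, which I will use in the form of an
estimate, is that $\sigma_n$ is finite on H\"older weights, with
\begin{equation}
|\sigma_n(w)|\le C_a\|w\|_{t^a}\qquad\mbox{for every }0<a\le1\,.
\label{holder}
\end{equation}
Let $\|w\|_{(p)}$ be the norm (\ref{norm}) with $\omega(t)$ replaced by
$\ln^{-p}(3/t)$.

\begin{theorem}
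Assume Eq.~(\ref{holder}). For each $n$ there are $p$ and $C$ such that
\begin{equation}
|\sigma_n(w)|\le C\|w\|_{(p)}
\label{qcdbound}
\end{equation}
for all H\"older weights. Moreover, every $\sigma_n$ is bounded in the norm
$\|\cdot\|_\omega$ if and only if $\omega$ obeys Eq.~(\ref{allorders}).
\end{theorem}

Equation (\ref{qcdbound}) assigns a finite coefficient to any weight with
$\|w\|_{(p+1)}<\infty$. Approximate $w$ uniformly by H\"older weights that are
bounded in this norm. The approximations converge in $\|\cdot\|_{(p)}$, so
their cross sections have a limit, which does not depend on how we chose them.

\section{Cut Graphs of the Scalar Theory}

\subsection{The Regulator}
\label{reg}

Write $z=-k^2-i0$. Following Speer~\cite{speer}, we replace each propagator
$1/z$ by
\begin{equation}
z^{\delta-1}=\int_0^\infty ds\,\frac{\rho_\delta(s)}{s+z}\,,\qquad
\rho_\delta(s)=\frac{\sin\pi\delta}{\pi}\,s^{\delta-1}\,,
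\end{equation}
with $\delta>0$ small. We remain in four dimensions, where rough weights make
sense. A cut line carries the measure $\rho_\delta(k^2)\,d^4k$ on the forward
cone. The weight will record such a particle as a pair of massless ones,
isotropic in its rest frame. The terms that involve this convention will vanish
with $\delta$.

At each order, the full propagator $\D(z)$ is a finite sum of powers
$z^{j\delta-1}$, with integers $j\ge1$. We denote its spectral density by
$\rho(s)$, and set
\begin{equation}
N(s)=\int_0^s ds'\rho(s')=\frac1{2\pi i}\oint_{|z|=s}dz\,\D(z)\,.
\label{N}
\end{equation}
We use two standard facts.
\begin{itemize}
\item {\it Renormalization}~\cite{hepp,speer,dfkr}. Real counterterms for the
coupling, the kinetic term and the source make the one-particle irreducible
(1PI) functions holomorphic at $\delta=0$, for generic off-shell momenta. The
limits obey the renormalization group. Tadpoles vanish. The pole of a graph, or
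of its counterterm, has order at most the number of loops, and at most the
number of vertices minus one.
\item {\it The cutting rule}~\cite{cutting}. The cuts of the full propagator
add up to $\rho(s)$.
\end{itemize}

\subsection{Jets and Kernels}

An amplitude is a sum of trees, whose vertices are 1PI functions and whose
lines are full propagators. In the product of such a tree with a conjugate
tree, call a set of particles a {\it jet} if it consists of the descendants of
a single line in both. Jets are nested or disjoint, and each particle is itself
a jet.

Let $J_P$ be the measure on final states given by the cuts of a propagator of
momentum $P$, with $P^2=s$. Sorting by the largest proper jets, we find
\begin{equation}
J_P=\rho_1(s)\,\langle\mbox{pair}\rangle
+|\D|^2\sum_{m\ge3}\int\prod_{i=1}^m d^4k_i\;
\delta^4\Big(P-\sum_i k_i\Big)K_m(k)\,J_{k_1}\otimes\cdots\otimes J_{k_m}\,.
\label{recursion}
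\end{equation}
Here $\D$ is evaluated at $z=-s-i0$, the one-particle cuts give
$\rho_1=\rho_\delta|z^{1-\delta}\D|^2$, and $\langle\mbox{pair}\rangle$ is the
isotropic average. The cutting rule says that $J_P$ has total weight $\rho(s)$.
The cross section has the form of the last term, with $P=q$, $m\ge2$, and no
factor $|\D|^2$.

To describe the kernels $K_m$, define a {\it side} to be a connected graph with
$m$ outgoing legs, a {\it root} of degree $r$, and other vertices of degree
four. We have $r=2$ for the source, and $r=3$ for the vertex at which a full
propagator ends. Since self-energies are absorbed in $\D$, a side has the
following property:
\begin{equation}
\parbox{0.82\textwidth}{At least four lines or legs leave any nonempty set of
vertices that omits the root, and at least $r$ leave any set that contains it.}
\label{skeleton}
\end{equation}
A {\it bridge set} is the set of legs beyond a line whose removal disconnects
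the side. By (\ref{skeleton}), it has at least three members. The kernel is a
sum over pairs of sides $\Gamma,\Gamma'$ {\it with no common bridge set}, since
a common one would be a larger jet.

Grouped by their bridge sets, the terms of $K_m$ are products of 1PI functions
and full propagators. Hence $K_m$ is holomorphic at $\delta=0$, for generic
timelike $k_i$.

\subsection{A Positive Representation}

When we expand the full propagators, each order of $K_m$ becomes a finite sum
of integrals with exponents $\nu_e=1-j_e\delta$, $j_e\ge1$. Up to coefficients
that depend only on $\delta$, they are
\begin{equation}
\A(k)=\int\prod_e\frac{d\alpha_e}{\alpha_e}\,\alpha_e^{\nu_e}\;
\frac{e^{-\Phi}}{(UU')^2}\,,\qquad \Phi=\frac FU+\frac{F'}{U'}\,.
\label{param}
\end{equation}
For each side, $U=\sum_T\alpha(T)$ is a sum over spanning trees, with
$\alpha(T)=\prod_{e\notin T}\alpha_e$. Similarly,
$F=\sum_{T_2}s_S\,\alpha(T_2)$ is a sum over spanning two-forests. Here $S$ is
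the set of legs on the component without the root, and
$s_S=(\sum_{i\in S}k_i)^2$. In a decay, every $s_S$ is nonnegative. This is why
the Schwinger parameters can be rotated to the real form (\ref{param}), at the
cost of a constant phase.

For a set $\gamma$ of lines with $h(\gamma)$ loops, define
\begin{equation}
\chi(\gamma)=|\gamma|-2h(\gamma)\,,\qquad
\chi_\delta(\gamma)=\sum_{e\in\gamma}\nu_e-2h(\gamma)\,.
\end{equation}
A component of $\gamma$ with $n$ external ends contributes $(n-4)/2$ to $\chi$,
or $(n-r)/2$ if it contains the root. By (\ref{skeleton}), $\chi$ is a
nonnegative integer. In particular, $\chi(\Gamma)=(m-r)/2$.

Let $\gamma_\lambda$ be the set of lines of $\Gamma$ with $\alpha_e\le\lambda$.
Hepp's estimate~\cite{hepp}, which keeps the largest monomial of $U$, gives, up
to factors bounded above and below,
\begin{equation}
\frac{\prod_e\alpha_e}{U^2}\asymp
Y\exp\Big[-\int_0^1\frac{d\lambda}\lambda\chi(\gamma_\lambda)\Big]\,,\qquad
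Y\equiv\exp\int_1^\infty\frac{d\lambda}\lambda
\big[\chi(\Gamma)-\chi(\gamma_\lambda)\big]\,.
\label{hepp}
\end{equation}
We define $Y'$ in the same way for $\Gamma'$. Finally,
$\alpha_+=\max(1,\alpha_e)$ and $\alpha_-=\min(1,\alpha_e)$, taken over the
lines of both sides.

\section{Long and Short Times}

The infrared problem is the growth of $YY'$ at large $\alpha$. We shall prove
that phase space always overcomes it:
\begin{equation}
YY'Z\le C\alpha_+^{-c}\,,\qquad
Z\equiv\int_{\Theta_m}d\theta\,e^{-\Phi/4}\,.
\label{key}
\end{equation}
This inequality holds for all values of the $\alpha_e$, so we will need no list
of singular regions.

\subsection{Clusters and Branches}

In $\Gamma$, choose a spanning tree $T$ with the largest $\alpha(T)$. For
$\lambda\ge1$, call a line {\it long} if $\alpha_e>\lambda$. Deleting the long
lines breaks $\Gamma$ into {\it clusters}, and $T$ restricts to a spanning tree
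of each. Deleting the root cluster from $T$ leaves {\it branches}, each of
which was attached by one long line. Let $\pi_\lambda$ be the partition that
groups the legs by branch, with each leg on the root cluster in a block of its
own.

Let $b$ be the number of branches that carry legs, and $d_0\ge b$ the number of
ends of long lines on the root cluster. For any other cluster $X$, let
$n_X\ge4$ count its legs and its ends of long lines. Then
\begin{align}
\chi(\Gamma)-\chi(\gamma_\lambda)&=2\,\#\{X\}-\#\{\mbox{long lines}\}\,,
\nonumber\\
m-|\pi_\lambda|&=\#\{\mbox{legs outside the root cluster}\}-b\,.
\end{align}
Subtracting twice the first equation from the second gives
\begin{equation}
D_\lambda\equiv\sum_X(n_X-4)+(d_0-b)\ge0\,.
\end{equation}
In other words,
\begin{equation}
Y^2V_\Gamma=\exp\Big[-\int_1^\infty\frac{d\lambda}\lambda D_\lambda\Big]\le1\,,
\qquad
V_\Gamma\equiv\exp\Big[-\int_1^\infty\frac{d\lambda}\lambda
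(m-|\pi_\lambda|)\Big]\,.
\label{YV}
\end{equation}

\subsection{The Available Phase Space}

For legs $i$ and $j$, consider the two-forests of either side whose set $S$
contains both. Let $R_{ij}$ be the largest of the ratios
$\alpha(T_2)/\alpha(T)$, or one if that is larger. Since
$s_S\ge s_{ij}=E_iE_j|\hat n_i-\hat n_j|^2$,
\begin{equation}
e^{-\Phi/4}\le C\exp\Big[-c\sum_{i<j}R_{ij}s_{ij}\Big]\,.
\label{pairs}
\end{equation}
If $i$ and $j$ share a block of $\pi_\lambda$, then $R_{ij}>\lambda$. To see
this, remove from $T$ the line that attaches their branch. Let $c_\lambda$ be
the number of components of the graph on the legs that joins the pairs with
$R_{ij}>\lambda$. Then $c_\lambda\le|\pi_\lambda|$, and
\begin{equation}
V\equiv\exp\Big[-\int_1^\infty\frac{d\lambda}\lambda(m-c_\lambda)\Big]
\le V_\Gamma\,.
\end{equation}

The right side of (\ref{pairs}) is Lorentz invariant, and grows when all
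momenta are scaled down. We may therefore average over total momenta with
$P^0\le1$ and $P^2\ge1/4$, and then drop this restriction. The result bounds
$Z$ by an integral over {\it independent} particles, with measure
$\prod_iE_i\,dE_i\,d^2\hat n_i$ and $E_i\le1$. Each direction can be integrated
by
\begin{equation}
\int d^2\hat n_j\,e^{-cR_{ij}s_{ij}}\le\frac C{R_{ij}E_iE_j}\,.
\label{angle}
\end{equation}
Choose $u\le1$, and divide the integral in two.

Suppose first that some energy is below $u$. Label the particles so that
$E_1>\dots>E_m$. Pair each $j>1$ with the $i<j$ that maximizes $R_{ij}$, and
call the maximum $R_j$. We have $R_j>\lambda$ unless $j$ is the first member of
its block of $\pi_\lambda$, so $\prod_jR_j^{-1}\le V_\Gamma$. Apply
(\ref{angle}) for $j=m,\dots,2$, with $E_i\ge E_{j-1}$. The remaining integral
is at most
\begin{equation}
\int_{1>E_1>\dots>E_m>0}\frac{dE_1\cdots dE_m}{E_1\cdots E_{m-1}}
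\Big(\frac u{E_m}\Big)^{1/2}\le Cu^{1/2}\,.
\end{equation}

If all energies exceed $u$, we apply (\ref{angle}) instead along the tree on
the legs that maximizes $\prod R_{ij}$. That tree has $m-c_\lambda$ links with
$R_{ij}>\lambda$, so the product is $1/V$. Altogether,
\begin{equation}
Z\le C\big(u^{1/2}V_\Gamma+u^{-2m}V\big)\,.
\label{Z}
\end{equation}
With $u=1$, Eqs.~(\ref{YV}) and (\ref{Z}) give $Y^2Z\le C$, and likewise
$Y'^2Z\le C$. To prove (\ref{key}), it is enough to gain a power of $\alpha_+$
in {\it one} of these two bounds.

\subsection{Gaining a Power}

We may assume $\alpha_+>1$. Let $\ell$ be the total number of lines. The
intervals $(\alpha_+^{1-4\beta},\alpha_+^{1-\beta})$, for
$\beta=4^{-1},\dots,4^{-\ell-1}$, are disjoint, so one of them contains no
$\alpha_e$. Take $\lambda$ in this interval. The clusters do not change across
it, and there is at least one long line. There are three cases.

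\begin{itemize}
\item $D_\lambda\ge1$ on one side, say $\Gamma$. Then
$Y^2V_\Gamma\le\alpha_+^{-3\beta}$, and we are done.

\item $D_\lambda=0$ on both sides, and on one of them, say $\Gamma$, a line $f$
joins two different branches. Both branches carry legs, because $d_0=b$. Remove
from $T$ the lines $e_1,e_2$ that attach them, and add $f$. This two-forest has
\[
\frac{\alpha(T_2)}{\alpha(T)}=\frac{\alpha_{e_1}\alpha_{e_2}}{\alpha_f}
\ge\alpha_+^{1-2\beta}\,,
\]
and it links two blocks of $\pi_\lambda$. Thus $c_\lambda<|\pi_\lambda|$ from
$\alpha_+^{1-4\beta}$ to $\alpha_+^{1-2\beta}$, and
$V\le\alpha_+^{-2\beta}V_\Gamma$.

\item $D_\lambda=0$ on both sides, and no line joins different branches. Since
$d_0=b$, every branch then hangs from a bridge, and its legs form a bridge set.
The side with a long line has at least one branch, for otherwise it would have
$d_0>b=0$. The two sides have no common bridge set, so their partitions differ.
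Hence $c_\lambda<|\pi_\lambda|$ for one of them, say $\Gamma$, and again
$V\le\alpha_+^{-2\beta}V_\Gamma$.
\end{itemize}

In the last two cases, the choice $u=\alpha_+^{-\beta/2m}$ in (\ref{Z}) gives
$Y^2Z\le C\alpha_+^{-\beta/4m}$. This proves Eq.~(\ref{key}).

Since $YY'\le\alpha_+^m$ and $e^{-\Phi}\le1$, there is also a $p_0>1$ for which
\begin{equation}
YY'\,\|e^{-\Phi/4}\|_{L^{p_0}(\Theta_m)}
\le(YY')^{1-1/p_0}(YY'Z)^{1/p_0}\le C\alpha_+^{-c}\,.
\end{equation}
For sufficiently small $\eta,\eta'>0$, Minkowski's inequality now shows that
\begin{equation}
B(k)\equiv\int\prod_e\frac{d\alpha_e}{\alpha_e}\,
\alpha_-^{\eta/2}\,\alpha_+^{\eta'}\,YY'e^{-\Phi/4}
\label{B}
\end{equation}
belongs to $L^{p_0}(\Theta_m)$. It decreases in each $s_S$. Rescaling the
$\alpha$'s, and using $\chi\ge0$, we also find
\begin{equation}
B(\xi k)\le\xi^{-2(m-r)-1/2}B(k)\,,\qquad0<\xi\le1\,.
\label{scaling}
\end{equation}
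In particular, $B$ is finite whenever all the $s_{ij}$ are positive.

\subsection{Ultraviolet Poles}

By these estimates, (\ref{param}) converges for small $\delta$ with negative
real part. We continue it by partial integration, as in Ref.~\cite{panzer}.
With $\partial_\gamma=\sum_{e\in\gamma}\alpha_e\partial/\partial\alpha_e$, we
apply the operator
\begin{equation}
\prod_{\gamma\ne\emptyset:\ \chi(\gamma)=0}
\big[1-\partial_\gamma/\chi_\delta(\gamma)\big]
\label{ibp}
\end{equation}
to the coefficient of $\prod_e d\alpha_e/\alpha_e$. This leaves the integral
unchanged. Here $\gamma$ may include lines of both sides, and each
$\chi_\delta(\gamma)$ that appears is a nonzero multiple of $\delta$.

In the sector $\alpha_1\le\dots\le\alpha_\ell$, put $\gamma_j=\{1,\dots,j\}$,
$t_j=\alpha_j/\alpha_{j+1}$ and $t_\ell=\alpha_\ell$. The integrand is
\begin{equation}
f\,\prod_jt_j^{\chi_\delta(\gamma_j)}\,,\qquad
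f=U_0^{-2}\exp[-t_\ell F_0/U_0]\,.
\end{equation}
The polynomials $U_0\ge1$ and $F_0$ depend on $t_1,\dots,t_{\ell-1}$ and have
nonnegative coefficients. Each $\partial_\gamma$ is a linear combination of the
$\partial_{\gamma_j}=t_j\partial/\partial t_j$. Apart from a power of
$1/\delta$, then, (\ref{ibp}) replaces $f$ by a combination $\tilde f$ of its
logarithmic derivatives. Every term includes $t_j\partial/\partial t_j$ for
each $j$ with $\chi(\gamma_j)=0$. For forward momenta with sum $q$, we have
three bounds,
\begin{equation}
|\tilde f|\le Ce^{-\Phi/2}\,,\qquad
|\tilde f|\le C\alpha_+^C\!\!\prod_{\chi(\gamma_j)=0}\!\!t_j\,,\qquad
|\tilde f(k)-\tilde f(k')|\le C\alpha_+^C|k-k'|\,.
\end{equation}
The first holds because $t_j\partial/\partial t_j$ enlarges a polynomial with
nonnegative coefficients by at most a constant factor. The others hold because
the ordinary derivatives of $f$ are bounded by powers of $\alpha_+$.

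Take a geometric mean, with the second bound raised to a small power $\eta$.
For differences, include the third bound to the same power. Together with the
exponentials in (\ref{hepp}), the factors $t_j^\eta$ give at most
$(\alpha_-\alpha_+)^\eta$. The $\delta$-dependent powers cost at most
$(\alpha_+/\alpha_-)^{C|\delta|}$. For $\delta_0\ll\eta$, the only singularity
of $\A$ in $|\delta|\le\delta_0$ is therefore a pole at the origin, and on the
circle $|\delta|=\delta_0$,
\begin{equation}
|\A(k)|\le CB(k)\,,\qquad
|\A(k)-\A(k')|\le C|k-k'|^\eta\big[B(k)+B(k')\big]\,.
\label{Abound}
\end{equation}
By this continuity and Cauchy's formula, both the cancellation of poles in
$K_m$ and the bounds on their orders extend to lightlike legs with $s_{ij}>0$.

\subsection{Giving Mass to the Legs}
\label{masses}

We describe momenta with $k_i^2=x_i$ and sum $q$ by a massless event
$\theta=(p_1,\dots,p_m)$, in the manner of Kleiss, Stirling and
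Ellis~\cite{rambo}. We set $\vec k_i=\xi\vec p_i$, where
\begin{equation}
\sum_i\sqrt{x_i+\xi^2E_i^2}=1\,.
\label{xi}
\end{equation}
The massive phase space is $W\,d\theta$, with
\begin{equation}
W=\xi^{2m-4}\,\frac{\prod_iv_i}{\sum_iE_iv_i}\le2m^2\xi^{2m-3}\,,
\qquad v_i=\frac{|\vec k_i|}{k_i^0}\,.
\end{equation}
The inequality holds because some $v_i\le m\xi$, while some other particle has
$E_j\ge1/2m$. If $\sum_i\sqrt{x_i}\ge1$, we set $\xi=W=0$.

Each $k_i-\xi p_i$ lies in the forward cone, so $s_S(k)\ge\xi^2s_S(\theta)$.
From (\ref{scaling}) and $r\ge2$, we obtain, on $|\delta|=\delta_0$,
\begin{equation}
W|\A(k)|\le CW^\zeta B(\theta)\,,\qquad\zeta=1/4m\,.
\label{WA}
\end{equation}

Let $\Delta_i$ subtract from a function its value at $x_i=0$. Setting $x_i=0$
changes the left side of (\ref{xi}) by at most $\sqrt{x_i}$. The derivative of
that side with respect to $\xi^2$ is at least $c\sum_jE_j^2\ge c/m$. Thus
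$\xi$, and with it the $k_j$, change by at most $Cx_i^{1/4}$. It follows that
\begin{equation}
\int d\theta\sup_{|\delta|=\delta_0}|\Delta_i(W\A)|\le Cx_i^c\,.
\label{DeltaWA}
\end{equation}
To see this, let $u$ be a small power of $x_i$. The region where $\xi$ or some
$E_j$ is below $u$ contributes $O(u^c)$, by (\ref{WA}) and $B\in L^{p_0}$.
Elsewhere $W$ has Lipschitz constant at most $Cu^{-C}$, and
$B(k)\le u^{-C}B(\theta)$. There, (\ref{Abound}) gives
$O(u^{-C}x_i^{\eta/4})$.

\section{Summing over Final States}

\subsection{Subtracting the Narrow Jets}

In Eq.~(\ref{recursion}), we describe each jet by $x=k^2/s$, where $s$ is the
squared mass of its parent, and by an event in its own rest frame, rescaled to
unit mass. If we write momenta as $2\times2$ Hermitian matrices, this event is
placed in the rescaled frame of the parent by the map
$p\mapsto k^{1/2}pk^{1/2}$. The map makes sense at $x=0$, where the jet has the
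energy flow of one massless particle. The matrix square root is H\"older
continuous with exponent $1/2$. Hence, by Sec.~\ref{masses} and
Eq.~(\ref{emd}),
\begin{equation}
d\big(\E,\E|_{x=0}\big)\le Cx^{1/8}\,.
\label{close}
\end{equation}

Let $G$ stand for the factors against which the measure $J_k$ of one jet is
integrated, including $W$ and the weight. At $x=0$, $G$ does not depend on the
contents of the jet. The cutting rule therefore gives the identity
\begin{equation}
\int_0^sdk^2\,J_k(G)=N(s)\,G|_{x=0}+\int_0^sdk^2\,J_k(G-G|_{x=0})\,.
\end{equation}
We apply it to each jet of the source, expand the last term by
(\ref{recursion}), and repeat. At each order, the result is a finite sum over
trees,
\begin{equation}
\sigma(w)=\sum_{\rm trees}\int\prod_{v\ne\rm source}\frac{dx_v}{x_v}
\prod_vd\theta_v\,\Big(\prod_{v\ne\rm source}\Delta_v\Big)
\Big[\,w\prod_v\kappa_v\Big]\,.
\label{forest}
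\end{equation}
Each $x_v$ runs from zero to one. The squared mass $s_v$ of a node is the
product of the $x$'s on its path to the source. A {\it decay node} has $m$
legs, of which $m_0$ end as massless particles and the rest lead to further
nodes. A {\it pair node} comes from the first term of (\ref{recursion}). Their
factors are
\begin{equation}
\kappa_{\rm decay}=s^{m-1}|\D|^2\,W K_m(\sqrt s\,k)\,N(s)^{m_0}\,,\qquad
\kappa_{\rm pair}=\frac{s\rho_1(s)}{{\rm vol}\,\Theta_2}\,,
\end{equation}
and the source has the factor $WK_mN(1)^{m_0}$. The subtraction $\Delta_v$ acts
on $w$, and on $W$ and $k$ in the factor of the parent. It does not act on the
arguments $s_v$.

For $\delta>0$, each node below the source supplies at least one power of
$s_v^\delta$. By (\ref{WA}), all the integrals above then converge absolutely,
and $|\sigma(w)|\le C_\delta\sup|w|$ at each order.

\subsection{Counting Logarithms}

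Consider a finite sum $\sum_{j\ge0}c_j(\delta)s^{j\delta}$ that is holomorphic
at $\delta=0$, while the $c_j$ have poles of order at most $P$. For $0<s\le1$
and $0\le\delta\le\delta_0$, it is bounded by $C(1+|\ln s|)^P$ times the
maximum of the $|c_j|$ on $|\delta|=\delta_0$. For
$\delta\ge\delta_0/(1+|\ln s|)$ this is true term by term. For smaller $\delta$
it follows from the maximum principle, on the circle of that radius.

A decay node of order $g^{n_v}$ has $P\le n_v-2$, since each of its sides has a
pole of order less than its number of vertices. For a pair node, the factor
$|z^{1-\delta}\D|^2$ has $P\le(n_v-1)_+$, and
$s_v\rho_\delta(s_v)\le\delta x_v^\delta$.

The trees that consist of the source alone converge by (\ref{WA}). In any other
tree, let $x_*$ be the smallest of the $x_v$. We divide the integral into
shells, $2^{-l-1}<x_*\le2^{-l}$, and write $L=l+1$. In a shell, every
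$|\ln s_v|$ is at most $CL$. Equations (\ref{WA}) and (\ref{DeltaWA}) become
\begin{equation}
|\kappa_v|\le Cb_vW_v^\zeta B_v(\theta_v)\,,\qquad
\int d\theta_v\,|\Delta_*\kappa_v|\le Cb_vx_*^c\,,
\label{kappa}
\end{equation}
with $B_v\in L^{p_0}$. Here $b_v=1$ for the source, $b_v=L^{n_v-2}$ for a decay
node, and $b_v=\delta x_v^\delta L^{(n_v-1)_+}$ for a pair node.

For either kind of node, the integral of $b_v\,dx_v/x_v$ from $x_*$ to one is
at most $CL^{(n_v-1)_+}$. The variable $x_*$ itself covers only one shell, and
gives one power of $L$ fewer. For a pair node this uses
$\delta\,2^{-l\delta}\le C/L$. Through order $g^n$, therefore,
\begin{equation}
\int_{\rm shell}\prod_{v\ne\rm source}b_v\frac{dx_v}{x_v}
\le\frac CL\prod_{v\ne\rm source}L^{(n_v-1)_+}\le CL^{n-2}\,,
\label{count}
\end{equation}
uniformly in $\delta$.

Now expand all the subtractions except $\Delta_*$. In each term some of the
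$x_v$ are replaced by zero, and we write
\begin{equation}
\Delta_*\Big[w\prod\kappa_v\Big]=
w|_{x_*=0}\;\Delta_*\prod\kappa_v+(\Delta_*w)\prod\kappa_v\,.
\label{leibniz}
\end{equation}
The first term gains $x_*^c$, by (\ref{kappa}). If $\|w\|_\omega<\infty$, the
second gains $\omega(Cx_*^{1/8})$, by (\ref{close}). Concavity gives
$t\le C\omega(t)$ for $t\le1$, so the contribution of the shell is at most
\begin{equation}
C\,L^{n-2}\,\omega(2^{-cl})\,.
\label{shell}
\end{equation}

\subsection{Exceptional Events}

For an $\omega$-regular weight, only the second term of (\ref{leibniz}) needs a
new argument. Suppose the tree has $H$ nodes besides the source. Fix a small
$\beta>0$. Among the values $y=2^{-l\beta^j}$, $0\le j<H$, there is one for
which no $x_v$ lies in $(y,y^\beta]$. We divide the shell according to this
value of $y$, and according to which $x_v$ are at most $y$.

Set all these $x_v$ to zero, and call the resulting event
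$\bar\theta\in\Theta_{m'}$. Both events in $\Delta_*w$ lie within
$t=Cy^{1/8}$ of it. Unless $\bar\theta\in X_{m'}(t)$, Eq.~(\ref{regular}) gives
$|\Delta_*w|\le C\omega(t)$, and we recover (\ref{shell}).

The event $\bar\theta$ depends only on the {\it resolved} nodes, those joined
to the source through $x$'s that have not been set to zero. These $x$'s exceed
$y^\beta$. By the usual factorization of phase space,
$\prod dx_v\,d\theta_vW_v$ over the resolved nodes equals $d\bar\theta$ times
powers of their masses. It is thus at most $y^{-C\beta}d\bar\theta$. H\"older's
inequality, with $c'>0$ no larger than any $\zeta$ or $1-1/p_0$, now gives
\begin{equation}
\int_{\bar\theta\in X_{m'}(t)}\ \prod_{\rm resolved}
\frac{dx_v}{x_v}\,d\theta_v\,W_v^\zeta B_v
\le Cy^{-H\beta}\big(y^{-C\beta}y^{a/8}\big)^{c'}\,.
\end{equation}
For small $\beta$ this is a positive power of $y$. All other factors and
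integrals give powers of $L$. The exceptional events therefore contribute
$O(2^{-cl})$, and (\ref{shell}) holds for every $\omega$-regular weight.

If $I_{n-2}(\omega)<\infty$, the sum of (\ref{shell}) over $l$ converges,
uniformly in $\delta$. Within each shell, the limit $\delta\to0$ exists by
(\ref{kappa}) and dominated convergence. This proves the first half of
Theorem~1. The trees with pair nodes drop out, and the limit is
Eq.~(\ref{forest}) at $\delta=0$, a sum of absolutely convergent integrals in
four dimensions.

\subsection{Why the Threshold is Sharp}
\label{sharp}

Let $n\ge2$ be the first order for which $I_{n-2}(\omega)=\infty$. Suppose that
the coefficient of $g^n$ stayed bounded as $\delta\to0$, for every weight with
$\|w\|_\omega<\infty$. These weights form a Banach space. By the uniform
boundedness principle, the limit that we have just constructed would then be at
most $C\|w\|_\omega$ on Lipschitz weights. We test this with
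\begin{equation}
w_t=\big[\omega(\tau)-\omega(t)\big]_+\,,
\label{test}
\end{equation}
where $\tau$ is the thrust variable of Sec.~\ref{cuts}. Since $\tau$ is
Lipschitz, so is $w_t$, and $\|w_t\|_\omega$ is bounded as $t\to0$.

At $\delta=0$, the factors $\kappa_v$ are polynomials in $\ln s_v$. By
(\ref{count}), the power $L^{n-2}$ requires a lowest-order source and a single
decay node, of order $g^n$. Corrections to $\D$ and $N$ have fewer logarithms
than powers of $g$, and kernels with $m>3$ have too few loops. This leaves
$K_3$, a positive multiple of the absolute square of the 1PI four-point
function. The leading logarithms of that function are those of the running
coupling, $g/(1-b_0g\ln s)$, with $b_0=3/32\pi^2$. The coefficient of
$g^n\ln^{n-2}s$ in its square is $(n-1)b_0^{n-2}$, which is not zero.

All other terms are bounded uniformly in $t$, by our choice of $n$. Since $w_t$
vanishes on two-particle events, the leading term is a nonzero constant times
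\begin{equation}
\int_0^1\frac{dx}x\,(1-x)\ln^{n-2}\frac1x\int_{\Theta_3}d\theta\;w_t\,.
\label{leading}
\end{equation}
Two of the three particles in the jet lie in the same thrust hemisphere, and
$\tau$ is at least half the squared mass of either hemisphere. Hence
$\tau\ge\frac12x\min s_{ij}(\theta)$. By concavity,
$\int d\theta\,\omega(\tau)\ge c\,\omega(x)$. As $t\to0$, the integral
(\ref{leading}) therefore diverges with $I_{n-2}(\omega)$. This contradiction
completes the proof of Theorem~1.

\section{From Scalars to QCD}

Soft gluons connect different jets, and Eq.~(\ref{key}) has no direct analog in
a gauge theory. We argue differently. Perturbative coefficients can grow only
as powers and logarithms, and the H\"older criterion excludes the powers.
Tameness of a related kind has been established for amplitudes in
Ref.~\cite{dgs}.

\subsection{Coordinates for Events}

The energy flow polynomials~\cite{tkachov,efp} can be taken to be the complete
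contractions of the tensors $\sum_iE_i\,\hat n_i\otimes\dots\otimes\hat n_i$.
They are Lipschitz weights. In any dimension, they are bounded rational
functions of the $s_{ij}$. They generate the $O(3)$ invariants of these
tensors, and so they determine an event up to $O(3)$.

For at most $n+2$ particles, the Hilbert basis theorem shows that a finite
list, $\mu=(\mu_1,\dots,\mu_D)$, already does so. The \L ojasiewicz
inequality~\cite{bcr} then gives
\begin{equation}
\min_{R\in O(3)}d(\E,R\E')\le C|\mu(\E)-\mu(\E')|^c\,.
\end{equation}
An invariant H\"older weight is thus of the form $w=f(\mu)$. McShane's
formula~\cite{mcshane}, which preserves any concave modulus, extends $f$ to a
H\"older function on $\mathbb R^D$ with
\begin{equation}
\sup|f|\le\sup|w|\,,\qquad
|f(z)-f(z')|\le C_p\|w\|_{(p)}\ln^{-p}(3/t)\quad(|z-z'|\le t\le1)\,.
\label{extension}
\end{equation}

\subsection{Powers and Logarithms}
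\label{tame}

A function is {\it constructible} if it is a sum of products of globally
subanalytic functions and their logarithms. Semialgebraic functions, and
analytic functions restricted to closed cubes, are globally subanalytic. We use
two theorems of Cluckers and Miller.
\begin{itemize}
\item If a constructible function is integrable in some of its variables, for
all values of the others, its integral is constructible~\cite{cm1}.
\item Given finitely many globally subanalytic functions, their domain can be
divided, up to measure zero, into finitely many analytic images of cells
$\Omega\times(0,1)^k$, with $\Omega$ bounded. On each cell, the functions and
the Jacobian are either zero or Laurent monomials in $y\in(0,1)^k$ times units.
A unit is analytic and nonzero on the closure of the cell~\cite{cm2}.
\end{itemize}

Now consider a cut graph of QCD, with a smooth weight $f(\mu)$. In terms of the
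$s_{ij}$, the $d$-dimensional phase space is a power of a Gram determinant. The
loops give powers of $U$ and $F$, with polynomial numerators, and $F\ge0$ as in
Eq.~(\ref{param}). Thus $\sigma_n(f(\mu))$ is a finite linear combination of
Laurent coefficients, at rational exponents, of integrals
\begin{equation}
\int_S\prod_jP_j^{\lambda_j}\,f(\mu)\,,
\end{equation}
continued analytically in the $\lambda_j$. Here $S$ is compact and
semialgebraic, and the polynomials $P_j$ are nonnegative on it.

We carry out the continuation in the standard way~\cite{atiyah}. Resolution of
singularities makes $S$ locally a union of orthants. It turns the $P_j$, the
Jacobian, and the numerators and denominators of $\mu$ into monomials times
units. Since $\mu$ is bounded, it becomes analytic. We choose a subanalytic
partition of unity with enough continuous derivatives, integrate by parts until
all exponents exceed $-1$, and expand. For some finite $K$, the result is a
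finite sum of terms
\begin{equation}
\int dy\;h(y)\,(\partial^\beta f)(\mu(y))\,,\qquad|\beta|\le K\,,
\end{equation}
with $h$ integrable and constructible.

Let $\psi$ be the multiple of $(1-|z|^2)_+^{K+1}$ with unit integral, and let
$\psi_t(z)=t^{-D}\psi(z/t)$. The joint distribution of the $\mu$'s at
resolution $t$, and its total variation, are
\begin{equation}
\Sigma(t,z)=\sigma_n\big(\psi_t(\mu-z)\big)\,,\qquad
M(t)=\int d^Dz\,|\Sigma(t,z)|\,.
\end{equation}
By the first theorem above, $\Sigma$ is constructible. It has bounded support
for $t\le1$.

Here we use the H\"older criterion. If $|h|\le1$, the weight $(h*\psi_t)(\mu)$
is bounded by one and has Lipschitz constant at most $C/t$. Taking $h$ to be
the sign of $\Sigma$, Eq.~(\ref{holder}) gives $M(t)\le C_at^{-a}$ for all
$a>0$. Hence $t^a|\Sigma|\,dz\,dt/t$ is integrable for all $a>0$.

On a cell of the second theorem, $t$ is a unit times $\prod_iy_i^{\gamma_i}$,
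with $\gamma_i\ge0$. The density of $\Sigma\,dz\,dt/t$ is a polynomial in the
$\ln y_i$, whose coefficients are analytic functions divided by monomials. Let
$q_i$ be the highest order of a pole in $y_i$ among these coefficients. This
pole cannot cancel at a generic point of the face $y_i=0$, because distinct
monomials in the logarithms are linearly independent over analytic functions.
Integrability therefore requires $q_i<1+a\gamma_i$ for all $a>0$.

The poles are thus at most simple, and occur only where $\gamma_i>0$. The
density is bounded by
\begin{equation}
C\prod_{\gamma_i>0}\frac1{y_i}\;\prod_i(1+|\ln y_i|)^C\,.
\end{equation}
For each $i$ with $\gamma_i>0$, we have $\ln(3/t)\ge c(1+|\ln y_i|)$. For some
finite $p$, then,
\begin{equation}
\int_0^1\frac{dt}t\,\frac{M(t)}{\ln^p(3/t)}<\infty\,.
\label{M}
\end{equation}

\subsection{The Logarithmic Criterion}

It remains to separate a weight into its scales, by Calder\'on's identity,
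\begin{equation}
f*\psi_u*\psi_u=f*\psi_1*\psi_1
-2\int_u^1\frac{dt}t\,(f*t\partial_t\psi_t)*\psi_t\,.
\end{equation}
The function $t\partial_t\psi_t$ has integral zero, bounded $L^1$ norm, and
support in $|z|\le t$. By (\ref{extension}),
$|f*t\partial_t\psi_t|\le C\|w\|_{(p)}\ln^{-p}(3/t)$. As $u\to0$, the left side
tends to $f$ in a H\"older norm of smaller exponent. Applying $\sigma_n$, and
using (\ref{holder}) to take the limit, we find
\begin{equation}
|\sigma_n(w)|\le\|w\|_{(p)}\Big[M(1)+
C\int_0^1\frac{dt}t\,\frac{M(t)}{\ln^p(3/t)}\Big]\,.
\end{equation}
With (\ref{M}), this is Eq.~(\ref{qcdbound}). It shows that (\ref{allorders})
is sufficient at every order.

For the converse, the coefficient of $\alpha_s^n$ in the thrust distribution
behaves at small $\tau$ as a nonzero multiple of
$\ln^{2n-1}(1/\tau)/\tau$~\cite{cttw}. We use the weights (\ref{test}), with
$\tau$ replaced by $\min(\tau,\tau_0)$ for a small, fixed $\tau_0$. As $t\to0$,
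they show that $\sigma_n$ can be bounded in $\|\cdot\|_\omega$ only if
$I_{2n-1}(\omega)<\infty$. If this holds for all $n$, we recover
(\ref{allorders}). Theorem~2 is proved.

\section{Conclusions}

Infrared safety requires more than continuity, but less than any power. In the
scalar theory, each new order asks for one more logarithm, which the running
coupling supplies. Sharp cuts do no harm, provided that the events close to
them occupy a power-suppressed volume of phase space.

The result for QCD is less complete, in two ways. It rests on the H\"older
criterion (\ref{holder}), which is supported by the power counting of
Refs.~\cite{sterman,sv} and has not been proved again here. It also leaves open
the best power of the logarithm at a fixed order. Thrust shows that
$I_{2n-1}(\omega)<\infty$ is necessary at order $\alpha_s^n$, and it is natural
to conjecture that this is sufficient. At all orders taken together, the scalar
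and gauge theories lead to the same condition, Eq.~(\ref{allorders}).

\end{document}
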